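\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Triangular matrices and a sharp multilinear Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be multilinear polynomials over an arbitrary field $F$ such that $g$ vanishes at every zero of $f$ in $M_d(F)$. Bajuk, Bre\v{s}ar, Fagundes, and Ioppolo proved that $f$ and $g$ are linearly dependent if they have the same degree $m<2d-3$. We prove this for all $m<2d$, which is optimal for every $d\ge 2$. More generally, if $\deg g<2d$, then $g$ lies in the ideal generated by $f$, even when the degrees differ. The proof rests on a result with no restriction on the degree: the algebra of upper triangular $d\times d$ matrices is $f$-zpd for every multilinear polynomial $f$.
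\end{abstract}

\maketitle

\section{Introduction}

We fix a field $F$, arbitrary unless stated otherwise, and work with associative unital $F$-algebras. We write $M_d(F)$ for the algebra of $d\times d$ matrices, $T_d(F)$ for its subalgebra of upper triangular matrices, and $e_{st}$ for the matrix units. Except where indicated, $d\ge 2$. A \emph{multilinear polynomial of degree $m$} is a linear combination of the monomials $x_{\sigma(1)}\cdots x_{\sigma(m)}$, $\sigma\in S_m$, in the free algebra $F\langle x_1,x_2,\dots\rangle$. If $a=(a_1,\dots,a_m)$ is a tuple of matrices, then $f(a)$ is the value of $f$ at $a$, and $f(a)_{st}$ is its $(s,t)$ entry.

Suppose that a polynomial $g$ vanishes at all matrix zeros of a polynomial $f$. How are $f$ and $g$ related? For matrices of a fixed size, Amitsur's Nullstellensatz \cite{Am} gives information about a power of $g$. If $f$ is homogeneous and complex matrices of all sizes are allowed, then $g$ itself lies in the ideal generated by $f$, by a theorem of Salomon, Shalit, and Shamovich \cite[Theorem 7.3]{SSS}; see also the survey \cite{Vo}. For multilinear polynomials, Bajuk, Bre\v{s}ar, Fagundes, and Ioppolo showed that a single size of matrices is enough.

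\begin{theorem}\label{old}\cite[Theorem 4.5]{BBFI}
Let $f$ and $g$ be multilinear polynomials of degree $m<2d-3$. If $g$ vanishes at every zero of $f$ in $M_d(F)^m$, then $f$ and $g$ are linearly dependent.
\end{theorem}

They left open whether $2d-3$ is optimal. They also asked for the exact threshold once polynomial identities are taken into account, that is, for the least degree $N(d)$ in which the following statement fails:
\begin{quote}
$(\ast)$ If $f$ and $g$ are multilinear of degree $m$ and $g$ vanishes at every zero of $f$ in $M_d(F)^m$, then $g-\lambda f$ is a polynomial identity of $M_d(F)$ for some $\lambda\in F$.
\end{quote}
We know of no later improvement of Theorem \ref{old}. Our main result gives the optimal bound in that theorem and drops the assumption that the two degrees agree.

\begin{theorem}\label{main}
Let $f=f(x_1,\dots,x_m)$ and $g=g(x_1,\dots,x_n)$ be multilinear polynomials, where $m\le n<2d$. The following conditions are equivalent:
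\begin{enumerate}
\item[(i)] For all $a_1,\dots,a_n\in M_d(F)$, $f(a_1,\dots,a_m)=0$ implies $g(a_1,\dots,a_n)=0$.
\item[(ii)] $g$ lies in the two-sided ideal generated by $f$.
\end{enumerate}
In particular, if $m=n$, then {\rm (i)} holds if and only if $g=\lambda f$ for some $\lambda\in F$.
\end{theorem}

We derive it from a theorem about the following notion, introduced in \cite{BBFI} as an extension of the zero product determined algebras of \cite{Br}.

\begin{definition}
Let $f$ be multilinear of degree $m$ and let $A$ be an algebra. An $m$-linear functional $\varphi\colon A^m\to F$ \emph{preserves zeros of $f$} if $f(a)=0$ implies $\varphi(a)=0$. The algebra $A$ is \emph{$f$-zpd} if each such $\varphi$ equals $\tau\circ f$ for some linear functional $\tau$ on $A$.
\end{definition}

Section \ref{s2} marks the limits of what can be true. Theorem \ref{main} fails in degree $2d$ for every $d$ (Proposition \ref{sharp}), and for $d=2$ even $(\ast)$ fails in that degree (Proposition \ref{two}). The second example also gives a negative answer to the question posed before \cite[Proposition 4.1]{BBFI}.

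In Section \ref{s3} we prove that $T_d(F)$ is $f$-zpd for \emph{every} multilinear polynomial $f$ (Theorem \ref{zpd}). The same is not true of $M_d(F)$ \cite[Proposition 2.3]{BBFI}. The closest earlier results concern particular polynomials. As $T_d(F)$ is generated by idempotents, \cite[Theorem 3.12]{BBFI} covers, in characteristic not $2$, the linear combinations of cyclic shifts of $x_1\cdots x_m$ whose coefficients have nonzero sum. The commutator has been studied on parabolic subalgebras of simple Lie algebras \cite{WYC}. From the proof of Theorem \ref{old} we borrow the idea of examining a closest pair at which two proportionality constants disagree. There the pair consists of permutations. Here it consists of lists recording the superdiagonal from which each argument is taken. Sorting tuples of triangular matrix units according to which of them are diagonal is also familiar from work on images of polynomials \cite{GM}.

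In Section \ref{s4} we show that the analogue of $(\ast)$ for $T_d(F)$ holds in all degrees (Theorem \ref{tri}), and then prove Theorem \ref{main}. It follows that $N(d)\ge 2d$ and $N(2)=4$. We do not determine $N(d)$ for $d\ge 3$.

\section{Counterexamples from degree $2d$ on}\label{s2}

We first recall two classical facts. The \emph{staircase} is the sequence
\[
(b_1,b_2,\dots,b_{2d-1})=(e_{11},e_{12},e_{22},e_{23},\dots,e_{d-1,d},e_{dd}).
\]
A string of consecutive terms of the staircase has a nonzero product in the given order and in no other order. Hence $T_d(F)$, and so also $M_d(F)$, has no nonzero multilinear identity of degree less than $2d$. On the other hand, by the Amitsur--Levitzki theorem \cite{AL}, the standard polynomial
\[
s_{2d}=\sum_{\sigma\in S_{2d}}{\rm sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(2d)}
\]
is an identity of $M_d(F)$.

\begin{proposition}\label{sharp}
Theorem \ref{main} is false for $n=2d$ and each $m$ with $2\le m\le 2d$. Moreover, there are linearly independent multilinear polynomials of degree $2d$ with the same zeros in $M_d(F)^{2d}$.
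\end{proposition}

\begin{proof}
Take $f=x_1\cdots x_m$ and $g=s_{2d}$. Condition (i) holds. Condition (ii) does not, since $x_{2d}\cdots x_1$ occurs in $g$ and does not contain $f$ as a subword. For the last assertion take $x_1\cdots x_{2d}$ and $x_1\cdots x_{2d}+s_{2d}$.
\end{proof}

The next two examples concern $(\ast)$. A \emph{central polynomial} of $M_d(F)$ is a polynomial without constant term that takes only scalar values and is not an identity. Let $m_d$ be the least degree of a multilinear central polynomial of $M_d(F)$; see \cite{DK} for an account of this number. For $|F|>3$, the example in \cite[Proposition 2.2]{BBFI} gives $N(d)\le m_d+1$. In most characteristics one degree can be saved.

\begin{proposition}\label{central}
If $d\ne 0$ in $F$, then $(\ast)$ fails in degree $m_d$.
\end{proposition}

\begin{proof}
Let $g$ be a multilinear central polynomial of degree $m=m_d$, and put $f=g+[x_1,x_2\cdots x_m]$. If $f(a)=0$, then the scalar matrix $g(a)$ has trace zero, so $g(a)=0$. Suppose that $g-\lambda f$ is an identity. Then $\lambda\ne0$, and therefore $[x_1,x_2\cdots x_m]$ takes only scalar values. But its value at $(e_{11},e_{12},1,\dots,1)$ is $e_{12}$.
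\end{proof}

\begin{proposition}\label{two}
The polynomials
\[
f=[x_1,x_2][x_3,x_4],\qquad g=[x_3,x_4][x_1,x_2]
\]
have the same zeros in $M_2(F)^4$, but $g-\lambda f$ is not an identity of $M_2(F)$ for any $\lambda\in F$. If $|F|\ge5$, then $M_2(F)$ is nevertheless $f$-zpd.
\end{proposition}

\begin{proof}
The map $u\mapsto u^*={\rm tr}(u)1-u$ is an antiautomorphism of $M_2(F)$ which sends every commutator to its negative. Thus $g(a)=f(a)^*$, and the zeros agree. At $(e_{11},e_{12},e_{22},e_{21})$ the values of $f$ and $g$ are $e_{11}$ and $e_{22}$, which are linearly independent.

For the last assertion we use the following case of \cite[Theorem 3.7]{BBFI}. Let $f_1,f_2$ be multilinear in disjoint sets of variables, let $A$ be $f_i$-zpd, and let the image $V_i$ of $f_i$ on $A$ be a subspace, $i=1,2$. If every bilinear functional on $V_1\times V_2$ that vanishes on pairs with zero product has the form $\tau(uv)$, then $A$ is $f_1f_2$-zpd.

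The algebra $M_2(F)$ is $[x_1,x_2]$-zpd \cite[Theorem 1.2]{BBFI}, and its commutators form the space $V$ of trace zero matrices \cite{AM}. So it suffices to show that the kernel of the multiplication map $V\otimes V\to M_2(F)$ is spanned by simple tensors. This map is onto, so its kernel has dimension $5$. The matrices
\[
u(t)=e_{21}+t(e_{11}-e_{22})-t^2e_{12}
\]
have square zero. The tensor $u(t)\otimes u(t)$ is a polynomial of degree $4$ in $t$ with linearly independent coefficients. Its values at five distinct elements of $F$ therefore span the kernel.
\end{proof}

\begin{remark}
By \cite[Proposition 4.1]{BBFI}, the analogue of $(\ast)$ holds in any $f$-zpd algebra provided that $f(1,\dots,1)\ne0$, and it is asked there whether this proviso is needed. Proposition \ref{two} shows that it is.
\end{remark}

\section{Triangular matrix algebras are $f$-zpd}\label{s3}

In this section $f$ is a multilinear polynomial of arbitrary degree $m$, and $\varphi\colon T_d(F)^m\to F$ is an $m$-linear functional that preserves zeros of $f$. We begin with an elementary fact about functionals.

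\begin{lemma}\label{forms}
Let $U_1,\dots,U_m$ be vector spaces and let $\psi,\chi$ be $m$-linear functionals on $U_1\times\dots\times U_m$. If $\chi$ vanishes wherever $\psi$ does, then $\chi$ is a scalar multiple of $\psi$.
\end{lemma}

\begin{proof}
This is clear for $m=1$, and we use induction on $m$. We must show that $\chi/\psi$ has the same value at any two points $u,u'$ at which $\psi\neq0$. A vector space is not a union of two proper subspaces, so there is a $v\in U_m$ such that $\psi$ is nonzero at both
\[
w=(u_1,\dots,u_{m-1},v)\quad\text{and}\quad w'=(u'_1,\dots,u'_{m-1},v).
\]
By the case $m=1$, the ratio is the same at $u$ and $w$, and it is the same at $u'$ and $w'$. By induction, it is the same at $w$ and $w'$.
\end{proof}

We will apply this as follows. Call a product $U=U_1\times\dots\times U_m$ of subspaces of $T_d(F)$ \emph{narrow} if $f(U)\subseteq Fe_{1d}$. For such a product, Lemma \ref{forms} provides a $\lambda\in F$ with
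\begin{equation}\label{narrow}
\varphi(a)=\lambda f(a)_{1d}\qquad\text{for all }a\in U.
\end{equation}

For $k\ge0$, let $D_k$ be the span of the matrix units $e_{s,s+k}$. Thus $D_kD_l\subseteq D_{k+l}$, $D_{d-1}=Fe_{1d}$, and $D_k=0$ for $k\ge d$. A \emph{type} is a tuple $\delta=(\delta_1,\dots,\delta_m)$ of nonnegative integers. We put
\[
|\delta|=\delta_1+\dots+\delta_m,\qquad D_\delta=D_{\delta_1}\times\dots\times D_{\delta_m},
\]
and say that the tuples in $D_\delta$ have type $\delta$. Every multilinear polynomial maps $D_\delta$ into $D_{|\delta|}$. We call $\delta$ \emph{full} if $|\delta|=d-1$, and \emph{active} if $f$ does not vanish on $D_\delta$. If $\delta$ is full, then $D_\delta$ is narrow. If it is also active, the scalar in \eqref{narrow} for $U=D_\delta$ is unique, and we denote it by $\lambda(\delta)$. Our aim is to show that $\lambda(\delta)$ does not depend on $\delta$.

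Suppose that $a$ is a tuple of upper triangular matrix units whose product in some order is nonzero, say equal to $e_{st}$. Then all indices occurring in $a$ lie between $s$ and $t$, the type $\mu$ of $a$ satisfies $|\mu|=t-s$, and every multilinear polynomial takes a value in $Fe_{st}$ at $a$. Subtracting $s-1$ from all indices changes neither the type nor the coefficients of these values. We may thus move $a$ into the upper left corner $T_l(F)\subseteq T_d(F)$, where $l=|\mu|+1$.

The next construction stretches such a tuple to one of full type. Let $a$ be a tuple of matrix units in $T_l(F)$ of type $\mu$, where $l=|\mu|+1<d$, and put $j=d-l$. Fix $r\in\{1,\dots,m\}$ and write $a_r=e_{pq}$. Define linear maps $L,R\colon T_l(F)\to T_d(F)$ by
\[
L(e_{st})=\begin{cases}e_{st}&\text{if }t\le p,\\0&\text{otherwise,}\end{cases}
\qquad
R(e_{st})=\begin{cases}e_{s+j,t+j}&\text{if }s\ge q,\\0&\text{otherwise,}\end{cases}
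\]
and define the tuple $a^{(r)}$ by
\[
a^{(r)}_r=e_{p,q+j},\qquad a^{(r)}_i=L(a_i)+R(a_i)\quad(i\ne r).
\]
It has the full type $\mu+j\varepsilon_r$, where $\varepsilon_r$ is the $r$th standard basis vector.

\begin{lemma}\label{stretch}
For every multilinear polynomial $h$ of degree $m$ we have $h(a^{(r)})=h(a)_{1l}\,e_{1d}$.
\end{lemma}

\begin{proof}
We may assume that $h=ux_rv$ is a monomial; an empty $u$ or $v$ is evaluated as the unity of $T_l(F)$. The maps $L$ and $R$ are multiplicative, since they take diagonal blocks of upper triangular matrices. As $p<q+j$, their ranges annihilate each other, and $R(x)e_{p,q+j}=e_{p,q+j}L(x)=0$ for all $x$. Hence
\[
h(a^{(r)})=L(u(a))\,e_{p,q+j}\,R(v(a)).
\]
The $(1,d)$ entry of this matrix is $u(a)_{1p}\,v(a)_{ql}=h(a)_{1l}$. The other entries vanish because $a^{(r)}$ has full type.
\end{proof}

\begin{lemma}\label{local}
Let $\mu$ be an active type such that $j=d-1-|\mu|>0$. Then all the types $\mu+j\varepsilon_r$, $r=1,\dots,m$, are active, and $\lambda(\mu+j\varepsilon_r)$ does not depend on $r$.
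\end{lemma}

\begin{proof}
Choose a tuple $a$ of matrix units of type $\mu$ with $f(a)\ne0$. We may assume that it lies in $T_l(F)$, $l=|\mu|+1$. By Lemma \ref{stretch}, $f(a^{(r)})\ne0$ for every $r$, which proves the first assertion. For the second, we consider two cases.

\smallskip
{\bf Case 1:} $l=1$. Now $\mu=0$, and the sum of the coefficients of $f$ is nonzero. Let $r\neq r'$. Interchanging $r$ and $r'$ if necessary, we may assume that the monomials in which $x_r$ precedes $x_{r'}$ have a nonzero sum of coefficients $\beta$. Put $e=e_{11}+e_{dd}$ and
\[
U_r=Fe_{11}+Fe_{1d},\qquad U_{r'}=Fe_{1d}+Fe_{dd},\qquad U_i=Fe\quad(i\ne r,r').
\]
The element $e$ acts as the identity on these spaces, $U_{r'}U_r=0$, and $U_rU_{r'}=Fe_{1d}$. So $U=U_1\times\dots\times U_m$ is narrow. Take $e$ in all places other than $r$ and $r'$, and either $(e_{1d},e_{dd})$ or $(e_{11},e_{1d})$ in these two places. We obtain tuples in $U$ of types $j\varepsilon_r$ and $j\varepsilon_{r'}$, and $f$ equals $\beta e_{1d}$ at both. By \eqref{narrow}, $\lambda(j\varepsilon_r)=\lambda(j\varepsilon_{r'})$.

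\smallskip
{\bf Case 2:} $l>1$. Call distinct $r$ and $r'$ \emph{linked} if, after a possible interchange,
\[
a_r=e_{pv},\qquad a_{r'}=e_{vq},\qquad p<q.
\]
Some product of all the $a_i$ equals $e_{1l}$. Successive nondiagonal factors in this product have linked places, and the place of each diagonal factor is linked to that of a nondiagonal one. So any two places are joined by a chain of links, and it suffices to treat linked $r$ and $r'$ as displayed.

Let $B_1$ be the span of the $e_{st}$ with $s\le t\le v$, and $B_2$ the span of those with $v+j\le s\le t$. Then $B=B_1\oplus B_2$ is a direct sum of algebras. Put $U_i=D_{\mu_i}\cap B$ for $i\ne r,r'$, and
\[
U_r=Fe_{pv}+Fe_{p,v+j},\qquad U_{r'}=Fe_{v+j,q+j}+Fe_{v,q+j}.
\]
The product $U$ of these spaces contains both $a^{(r)}$ and $a^{(r')}$. Indeed, their components in the places $r,r'$ are $(e_{p,v+j},e_{v+j,q+j})$ and $(e_{pv},e_{v,q+j})$, respectively, and their other components lie in $B$.

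We claim that $U$ is narrow. It is enough to consider tuples having one of the two displayed matrix units in each of the places $r$ and $r'$. If these units are $e_{pv}\in B_1$ and $e_{v+j,q+j}\in B_2$, then all components lie in $B$, so each monomial takes a value in $B_1\cap B_2=0$. The other three choices give tuples of a type $\delta$ with $|\delta|\ge|\mu|+j=d-1$, at which the value of $f$ lies in $Fe_{1d}$. This proves the claim, and \eqref{narrow} yields $\lambda(\mu+j\varepsilon_r)=\lambda(\mu+j\varepsilon_{r'})$.
\end{proof}

The following proposition is the main step. It is convenient to allow $d=1$ in it.

\begin{proposition}\label{corner}
Let $d\ge1$. There exists a $\lambda\in F$ such that $\varphi(a)=\lambda f(a)_{1d}$ for all tuples $a$ of full type.
\end{proposition}

\begin{proof}
For $d=1$ this is Lemma \ref{forms}, so let $d\ge 2$. Both $f$ and $\varphi$ vanish on tuples of inactive type. We must therefore show that $\lambda(\delta)$ is the same for all full active types $\delta$.

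Suppose not. Among all pairs of full active types with $\lambda(\delta)\ne\lambda(\delta')$, choose one for which the set
\[
I=\{i\,|\,\delta_i\ne\delta'_i\}
\]
has the fewest elements. Put $U_i=D_{\delta_i}+D_{\delta'_i}$. Their product $U$ contains $D_\delta$ and $D_{\delta'}$, so by \eqref{narrow} it is not narrow. By multilinearity, there is an active type $\mu$ such that $\mu_i\in\{\delta_i,\delta'_i\}$ for all $i$ and $j=d-1-|\mu|>0$.

Let $\lambda^*$ be the common value of $\lambda(\mu+j\varepsilon_r)$, $r=1,\dots,m$, given by Lemma \ref{local}. It differs from at least one of $\lambda(\delta)$ and $\lambda(\delta')$, say from $\lambda(\delta)$. Since $\mu$ is not full, it equals neither $\delta$ nor $\delta'$. Thus
\[
J=\{i\,|\,\mu_i\ne\delta_i\}
\]
is a nonempty proper subset of $I$. Choose $r\in J$. Then $\mu+j\varepsilon_r$ is a full active type that agrees with $\delta$ outside $J$, and $\lambda(\mu+j\varepsilon_r)=\lambda^*\ne\lambda(\delta)$. This contradicts the minimality of $|I|$.
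\end{proof}

\begin{theorem}\label{zpd}
The algebra $T_d(F)$ is $f$-zpd for every multilinear polynomial $f$.
\end{theorem}

\begin{proof}
For $s\le t$, let $T^{st}\cong T_{t-s+1}(F)$ be the span of the $e_{pq}$ with $s\le p\le q\le t$. Applying Proposition \ref{corner} to the restriction of $\varphi$ to $(T^{st})^m$, we get a scalar $\lambda_{st}$. Define a linear functional $\tau$ by $\tau(e_{st})=\lambda_{st}$.

It suffices to verify that $\varphi(a)=\tau(f(a))$ when $a$ is a tuple of matrix units. If $f(a)=0$, both sides vanish. Otherwise some product of all the $a_i$ equals a matrix unit $e_{st}$. Then $a$ is a tuple of full type in $T^{st}$ and $f(a)\in Fe_{st}$. Hence $\varphi(a)=\lambda_{st}f(a)_{st}=\tau(f(a))$.
\end{proof}

\section{A sharp multilinear Nullstellensatz}\label{s4}

For triangular matrices the Nullstellensatz holds in all degrees. In fact, it is enough to test a single entry of $g$.

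\begin{theorem}\label{tri}
Let $f$ and $g$ be multilinear polynomials of the same degree $m$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $g(a)=0$ for every zero $a\in T_d(F)^m$ of $f$.
\item[(ii)] $g(a)_{1d}=0$ for every zero $a\in T_d(F)^m$ of $f$.
\item[(iii)] $g-\lambda f$ is an identity of $T_d(F)$ for some $\lambda\in F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (ii)$\implies$(iii) needs a proof. Apply Proposition \ref{corner} to $\varphi(a)=g(a)_{1d}$. We obtain a $\lambda$ such that $h=g-\lambda f$ vanishes on all tuples of full type. If $h$ is not an identity, then $h(a)\ne0$ for some tuple $a$ of matrix units. After a shift of indices, $a$ lies in $T_l(F)$ and $h(a)$ is a nonzero multiple of $e_{1l}$. As $a$ cannot have full type, $l<d$. But then $h(a^{(1)})\ne0$ by Lemma \ref{stretch}, although $a^{(1)}$ has full type.
\end{proof}

Since $T_d(F)$ has no nonzero multilinear identity of degree less than $2d$, this settles the case of equal degrees.

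\begin{corollary}\label{equal}
Let $f$ and $g$ be multilinear polynomials of degree $m<2d$. If $g(a)_{1d}=0$ for every zero $a\in T_d(F)^m$ of $f$, then $g=\lambda f$ for some $\lambda\in F$. In particular, this is so if $g$ vanishes at every zero of $f$ in $M_d(F)^m$.
\end{corollary}

We turn to the general case of Theorem \ref{main}. Call $x_1,\dots,x_m$ the \emph{inner} variables and $x_{m+1},\dots,x_n$ the \emph{outer} variables.

\begin{lemma}\label{block}
Let $n<2d$ and let $f$ and $g$ satisfy condition {\rm (i)} of Theorem \ref{main}. Then the inner variables occupy consecutive positions in every monomial of $g$ with a nonzero coefficient.
\end{lemma}

\begin{proof}
Let $w=y_1\cdots y_n$ be an arrangement of $x_1,\dots,x_n$ in which an outer variable $y_p$ has inner variables somewhere on each side. We will find matrix units $c_1,\dots,c_n\in M_d(F)$ with two properties:
\begin{enumerate}
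\item[(a)] $c_1\cdots c_n\ne0$, and their product in any other order is $0$.
\item[(b)] $c_ic_{i'}=c_{i'}c_i=0$ whenever $i<p<i'$.
\end{enumerate}
Granting this, substitute $c_i$ for $y_i$. Each monomial of $f$ contains two neighbouring variables that stand on opposite sides of $y_p$ in $w$. So $f$ vanishes by (b), and hence so does $g$. By (a), the coefficient of $w$ in $g$ is zero.

\smallskip
{\bf Case 1:} $p=2k$. Take the staircase, $c_i=b_i$. Property (a) is clear. Property (b) holds because the units before $c_p=e_{k,k+1}$ have both indices at most $k$, and those after it have both indices greater than $k$.

\smallskip
{\bf Case 2:} $p=2k-1$. Since $1<p<n<2d$, we have $2\le k<d$. Put
\[
c_i=b_{i+1}\ \ (i<p),\qquad c_p=e_{k1},\qquad c_{p+1}=e_{1,k+1},\qquad c_i=b_i\ \ (i>p+1).
\]
The resulting sequence is
\[
e_{12},\,e_{22},\,\dots,\,e_{kk},\ \ e_{k1},\ \ e_{1,k+1},\,e_{k+1,k+1},\,e_{k+1,k+2},\,\dots
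\]
The units before $c_p$ have row index in $\{1,\dots,k\}$ and column index in $\{2,\dots,k\}$. Those after $c_p$ have row index in $\{1\}\cup\{k+1,\dots,d\}$ and column index in $\{k+1,\dots,d\}$. This gives (b).

Clearly $c_1\cdots c_n\ne0$. In any nonzero product of all the $c_i$, a factor $c_i$ with $i>p$ can be followed only by a factor $c_{i'}$ with $i'>p+1$. So $c_{p+1},\dots,c_n$ come last, beginning with $c_{p+1}$, and the staircase property fixes the order of the rest of them. The factor preceding $c_{p+1}$ has column index $1$, so it is $c_p$. Finally, $c_1,\dots,c_{p-1}$ are consecutive terms of the staircase, so they too appear in the given order. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Obviously (ii) implies (i). Assume (i). If $f=0$, then $g$ is an identity of degree less than $2d$, so $g=0$. If $f\ne0$ and $m=1$, then (ii) is trivial. So let $m\ge2$. By Lemma \ref{block},
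\[
g=\sum_{u,v}u\,g_{u,v}(x_1,\dots,x_m)\,v,
\]
where the $g_{u,v}$ are multilinear and the sum is over pairs of possibly empty monomials $u,v$ such that $uv$ contains each outer variable once and no inner variable. We will show that each $g_{u,v}$ is a scalar multiple of $f$.

Fix $u$ and $v$, of lengths $p$ and $q$. Substitute the first $p$ terms of the staircase for the letters of $u$, and its last $q$ terms for the letters of $v$, both in order. Put
\[
s=\lfloor p/2\rfloor+1,\qquad t=d-\lfloor q/2\rfloor,\qquad k=t-s+1.
\]
Then $u$ evaluates to $e_{1s}$ unless it is empty, in which case $s=1$. Likewise $v$ evaluates to $e_{td}$ unless it is empty, in which case $t=d$. Moreover,
\begin{equation}\label{room}
2k-1\ge 2d-1-p-q\ge n-p-q=m.
\end{equation}
In particular $k\ge 2$, that is, $s<t$.

For the inner variables substitute a tuple $a$ from $T^{st}\cong T_k(F)$, the span of the upper triangular matrix units with indices between $s$ and $t$. Suppose that a term $u'g_{u',v'}v'$ has a nonzero $(1,d)$ entry. The units assigned to the letters of $u$ have indices at most $s$, and those assigned to the letters of $v$ have indices at least $t>s$. If $u'$ is nonempty, its first factor has row index $1$, so all its letters come from $u$. Similarly, all letters of $v'$ come from $v$. By the staircase property, $u'=u$ and $v'=v$. Consequently, the $(1,d)$ entry of the value of $g$ is $g_{u,v}(a)_{st}$.

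Condition (i) now shows that $g_{u,v}(a)_{st}=0$ for every zero $a\in(T^{st})^m$ of $f$. By \eqref{room} we have $m<2k$, so Corollary \ref{equal}, with $k$ in place of $d$, gives $g_{u,v}\in Ff$. Hence $g$ lies in the ideal generated by $f$. If $m=n$, the sum has only one term, and $g\in Ff$.
\end{proof}

\begin{remark}
Unlike Corollary \ref{equal}, Theorem \ref{main} needs matrices that are not upper triangular. Let $f=[x_1,x_2][x_3,x_4]$ and $g=[x_1,x_2]x_5[x_3,x_4]$. On $T_3(F)$, the value of $g$ is the value of $f$ multiplied by the $(2,2)$ entry of the fifth argument. Yet $g$ has degree $5<6$ and does not lie in the ideal generated by $f$.
\end{remark}

Combining Corollary \ref{equal} with Propositions \ref{central} and \ref{two}, we obtain the following information on the threshold for $(\ast)$.

\begin{corollary}
Over every field, $N(d)\ge 2d$ and $N(2)=4$. If $d\ne0$ in $F$, then $N(d)\le m_d$.
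\end{corollary}

Thus $2d$ is the exact threshold for linear dependence for every $d$, and it is the exact threshold for $(\ast)$ when $d=2$. The value of $N(d)$ for $d\ge3$ remains open. Theorem \ref{tri} confines any failure of $(\ast)$: in every degree, the inclusion of zero sets forces $g-\lambda f$ to be an identity of $T_d(F)$ for some $\lambda\in F$. We do not know whether $N(d)=m_d$ in characteristic $0$.

\end{document}
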